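\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{Notation}[theorem]{Notations}
\numberwithin{equation}{subsection}

\newcommand{\Z}{\mathbb Z}
\newcommand{\G}{\mathbb G}
\newcommand{\OO}{\mathcal O}
\newcommand{\gs}{\mathfrak S}
\newcommand{\gm}{\mathfrak M}
\newcommand{\ga}{\mathfrak a}
\newcommand{\D}{\mathcal D}
\newcommand{\CM}{\mathcal M}
\newcommand{\bn}{\mathbf n}
\newcommand{\bj}{\mathbf j}
\newcommand{\bk}{\mathbf k}
\newcommand{\be}{\mathbf e}
\newcommand{\Ainf}{A_{\mathrm{inf}}}
\newcommand{\Acris}{A_{\mathrm{cris}}}
\newcommand{\Rep}{\mathrm{Rep}^{\mathrm{st}}_{[0,h]}(G_R)}
\DeclareMathOperator{\Fil}{Fil}
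\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title[Lattices in semi-stable local systems]{Lattices in semi-stable local systems for arbitrary ramification and weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R$ be a small semi-stable algebra over the ring of integers of a $p$-adic field with ramification index $e$. We classify the semi-stable $\Z_p$-local systems on its generic fiber with Hodge--Tate weights in $[0,h]$ by lattices in filtered Frobenius modules with connection. There is no restriction on $p$, $e$ or $h$; such a classification was known for $eh<p-1$. Our lattices are required to be stable under one explicit differential operator for each coordinate, and we show that a finite part of this operator is enough. For $h\le p-2$ we deduce the relative form of Breuil's conjecture on strongly divisible lattices for every $e$.
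\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $K$ be a complete discretely valued field of characteristic $0$ with perfect residue field $k$ of characteristic $p$. Write $e$ for its absolute ramification index, put $W=W(k)$, and fix a uniformizer $\pi$. Let $R$ be a connected $p$-adically complete ring with a $p$-completely \'etale map
\[
\OO_K\langle T_1,\dots,T_m,T_{m+1}^{\pm1},\dots,T_d^{\pm1}\rangle/(T_1\cdots T_m-\pi)\longrightarrow R,\qquad 1\le m\le d,
\]
and let $G_R$ be the \'etale fundamental group of $R[1/p]$. We denote by $\Rep$ the category of finite free $\Z_p$-representations of $G_R$ which are semi-stable in the sense of \cite{DLMS2} and have Hodge--Tate weights in $[0,h]$.

For $R=\OO_K$ and $h\le p-2$, Breuil conjectured \cite{Br} and Liu proved \cite{Liu08} that this category is described by \emph{strongly divisible lattices}. Let us recall the notion, in a form which makes sense for every $R$. Let $E(u)\in W[u]$ be the minimal polynomial of $\pi$, scaled so that $E(0)=p$. The coordinates give a ring $\gs$ with Frobenius $\varphi(T_i)=T_i^p$ such that $\gs/E\gs=R$, where $u=T_1\cdots T_m$. Let $S$ be its $p$-completed divided power envelope along $E$. A \emph{Breuil module} is a finite projective $S[1/p]$-module $\D$ with a Frobenius, a submodule $\Fil^h\D$ and a logarithmic connection $(\nabla_1,\dots,\nabla_d)$. An $S$-lattice $\CM\subset\D$ is strongly divisible if it is stable under all $\nabla_i$ and $\varphi(\CM\cap\Fil^h\D)$ generates $p^h\CM$.

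The relative problem is then the following: which lattices in Breuil modules correspond to the objects of $\Rep$? For unramified smooth bases this question goes back to Faltings \cite{Fa}; see also \cite{Wu}. Kim \cite{Kim} treated $p$-divisible groups, and Moon \cite{Moon} treated discrete valuation rings with imperfect residue field. The most general answer so far is due to Diaz-Wahl \cite[Theorem 1.7]{DW}: projective strongly divisible lattices classify $\Rep$ when $p\ge3$ and $eh<p-1$. Two things go wrong outside this range. For large $e$ the modules attached to local systems need not be projective (\cite{VZ}, \cite{DLMS1}). For large $h$, stability under the connection is too weak a condition (Example \ref{ex}).

We answer the question for all $p$, $e$ and $h$. We use $\gs$-lattices in $\D$, and in place of projectivity we ask only for flatness over $W[\![u]\!]$. To replace the connection, put $\lambda=E\prod_{n\ge1}(\varphi^n(E)/p)$, let $\sum_{n\ge1}a_nY^n$ be the compositional inverse of
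\[
\Log(X)=X+\frac EpX^p+\frac{E\varphi(E)}{p^2}X^{p^2}+\frac{E\varphi(E)\varphi^2(E)}{p^3}X^{p^3}+\cdots,
\]
and define operators on the completion of $\D$ along $E=0$ by
\begin{equation}\label{eq:Delta}
\Delta_i=\sum_{n\ge1}a_n\lambda^n\nabla_i^n=\lambda\nabla_i-\frac Ep\lambda^p\nabla_i^p+\cdots .
\end{equation}

\begin{theorem}\label{main1}
Let $p$, $e$ and $h\ge0$ be arbitrary. Then $\Rep$ is anti-equivalent to the category of pairs $(\D,M)$, where $\D$ is a Breuil module and $M\subset\D$ is an $\gs$-lattice such that $N=M\cap\Fil^h\D$ satisfies
\[
\gs\cdot\varphi(N)=\varphi(E)^hM\qquad\text{and}\qquad\Delta_i(N)\subset N\quad(1\le i\le d).
\]
\end{theorem}

In fact it is enough to check the second condition modulo $E^\nu$, for one integer $\nu>h/(p-1)$. So only the terms of \eqref{eq:Delta} with $n<h+\nu$ play a role; see Theorem \ref{precise1}. When $h\le p-2$ we may take $\nu=1$, and then only the connection itself survives. This gives the relative form of Breuil's conjecture.

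\begin{theorem}\label{main2}
Let $0\le h\le p-2$ and let $e$ be arbitrary. The functor
\[
\CM\longmapsto\Hom_{S,\Fil^h,\varphi}(\CM,\Acris(\overline R))
\]
is an anti-equivalence from the category of strongly divisible $S$-lattices in Breuil modules to $\Rep$.
\end{theorem}

Here an $S$-lattice is any $S$-submodule generated by an $\gs$-lattice, so it need not be projective. An analogue of Theorem \ref{main2} in terms of ``analytic Breuil modules'' is announced in the introduction of \cite{DW} as work in progress. That announcement keeps the hypothesis $h\le p-2$, which Theorem \ref{main1} removes.

Our proof rests on the theorem of Du, Liu, Moon and Shimizu \cite{DLMS2} that semi-stable local systems are given by descent data over a large ring, the prismatic self-product of $\gs$ (for the crystalline case see \cite{DLMS1}, \cite{GR}). The task is to decide when the Taylor series of a connection has coefficients in this ring. The method of comparing two embeddings of $\gs$ by a Taylor series, and then using the finite height of Frobenius to remove denominators, is due to Liu (\cite[\S3.2]{Liu10}, \cite[\S3.1]{Liu18}); see also \cite{DL}. We combine a quantitative form of it with an explicit basis of the self-product. This basis is built from the prismatic logarithm of Bhatt and Lurie \cite{BL}, and the series $\Log$ is modelled on Drinfeld's formal group \cite{Dr}. The passage from $S$ to $\gs$ extends results of Caruso--Liu \cite{CL}, Kim \cite{Kim} and Diaz-Wahl \cite{DW} to non-projective modules.

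The paper is organized as follows. In \S2 we fix notation, state both theorems precisely and recall what we need from \cite{DLMS2}. Theorem \ref{main1} is proved in \S3. In \S4 we deduce Theorem \ref{main2} and show by an example that $\Delta_i$ cannot be replaced by $\nabla_i$ in general.

\section{Preliminaries and main results}

\subsection{Rings and completions}\label{ss:rings}

Let $\gs_0=W[\![u]\!]$ with $\varphi(u)=u^p$, and let $S_0\subset W[1/p][\![u]\!]$ be its $p$-completed divided power envelope along $E$. For $n\ge1$ the element $\varphi^n(E)/p$ is a unit of $S_0$. Put
\[
E_n=E\varphi(E)\cdots\varphi^{n-1}(E),\qquad\kappa=\prod_{n\ge1}\frac{\varphi^n(E)}p\in S_0^\times,\qquad\lambda=E\kappa .
\]
Then $\varphi(\lambda)=p\kappa$ and $E_n\varphi^n(\lambda)=p^n\lambda$. In particular all coefficients of $\Log(X)=\sum_{n\ge0}p^{-n}E_nX^{p^n}$ lie in $p^{-1}S_0$. The inverse series $\Exp(Y)=\sum a_nY^n$ has $a_1=1$ and $a_n\in E\gs_0[1/p]$ for $n\ge2$.

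We call an $\gs_0$-module \emph{pro-free} if it is the $(p,u)$-adic completion of a free module. Equivalently, it is $(p,u)$-adically complete and $p,u$ is a regular sequence on it. Any lift of a basis modulo $(p,u)$ is then a topological basis.

Normalize $|p|=1/p$, and define $\rho_n\in(0,1)$ for $n\ge0$ by $\rho_n^e=p^{-1/(p^n(p-1))}$. Let $\OO_n$ be the ring of power series over $W[1/p]$ which converge on the disc $|u|\le\rho_n$, with its Gauss norm $|\cdot|_n$. All these discs contain the roots of $E$, and $|E|_n=\rho_n^e$. The ring $S_0$ lies in the unit ball of $\OO_0$.

Let $P$ be pro-free, and write its elements in coordinates with respect to a topological basis. Let $P_S$, resp.\ $P_{[n]}$, be the module of families of coordinates in $S_0$, resp.\ in $\OO_n$, which tend to $0$. We give $P_{[n]}$ the supremum norm $|\cdot|_n$. Let $\widehat P=\varprojlim_n P[1/p]/E^n$. These constructions do not depend on the basis and are functorial, and we have
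\[
P\subset P_S\subset P_{[0]}\subset\widehat P,\qquad P_{[n]}\subset P_{[0]},\qquad P_{[0]}/E^h=P[1/p]/E^h .
\]
A linear map $Q\to P$ of pro-free modules induces maps $Q_{[n]}\to P_{[n]}$, and a $\varphi$-semi-linear map induces maps $Q_{[n]}\to P_{[n+1]}$. None of these increases norms. Since $|\cdot|_0$ defines the $(p,u)$-adic topology on $\gs_0$,
\begin{equation}\label{eq:coord}
\text{an element of $P_{[0]}$ whose coordinates lie in $\gs_0$ belongs to $P$.}
\end{equation}

Let $\gs$ be the $(p,u)$-completely \'etale lift of $R$ over the $(p,u)$-adic completion of $W[T_1,\dots,T_m,T_{m+1}^{\pm1},\dots,T_d^{\pm1}]$. Both $R$ and $\gs$ are regular domains, and $\varphi\colon\gs\to\gs$ is finite and faithfully flat. We have $S=\gs_S$, and we put $\Lambda=\widehat\gs$. As $\Lambda/E=R[1/p]$, the rings $S\subset\Lambda$ are domains. Let $\Fil^nS=S\cap E^n\Lambda$. We use the standard facts $S=\gs+\Fil^pS$ and $\varphi(\Fil^pS)\subset p^{p-1}S$. The commuting derivations $\partial_i=T_i\,\partial/\partial T_i$ act on $\gs$, $S$ and $\Lambda$, and $\partial_i\varphi=p\varphi\partial_i$ on $S$.

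A finite $\gs$-module $M$ is flat over $\gs_0$ if and only if it is pro-free. In this case $S\otimes_\gs M=M_S$, because a finite presentation of $M$ splits over $\gs_0$. Also $\Lambda\otimes_\gs M=\widehat M$.

\begin{Notation}
Bold letters denote multi-indices, $\be_i$ is the $i$-th unit vector, and $\gamma_\bn(x)=\prod_i x_i^{n_i}/n_i!$. An unadorned tensor product is taken over $\gs$. A \emph{pro-free $\delta$-ring} is an $\gs_0$-algebra $C$ which is pro-free and has a Frobenius lift $\varphi(x)=x^p+p\delta(x)$ extending that of $\gs_0$. For such a ring we set
\[
\G(C)=\{q\in1+EC:\varphi(q)=q^p\}.
\]
The cyclotomic character has Hodge--Tate weight $1$.
\end{Notation}

\subsection{Precise forms of Theorems \ref{main1} and \ref{main2}}

We fix an integer $h\ge0$.

\begin{definition}
A \emph{Breuil module} is a finite projective $S[1/p]$-module $\D$ together with
\begin{enumerate}
\item an $S[1/p]$-submodule $\Fil^h\D$ containing $\Fil^hS\cdot\D$;
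\item a $\varphi$-semi-linear map $\varphi\colon\D\to\D$ whose image generates $\D$;
\item commuting additive maps $\nabla_1,\dots,\nabla_d\colon\D\to\D$ such that $\nabla_i(ax)=\partial_i(a)x+a\nabla_i(x)$, $\nabla_i\varphi=p\varphi\nabla_i$ and $E\nabla_i(\Fil^h\D)\subset\Fil^h\D$.
\end{enumerate}
\end{definition}

We write $\psi=\varphi(E)^{-h}\varphi$. The $\nabla_i$ extend to $\widehat\D=\Lambda\otimes_S\D$, where the series \eqref{eq:Delta} converges $E$-adically. From the identity $E^{n+1}\nabla_iy=E\nabla_i(E^ny)-n\partial_i(E)E^ny$ we get by induction
\begin{equation}\label{eq:Griffiths}
E^{|\bn|}\nabla^\bn(\Fil^h\D)\subset\Fil^h\D .
\end{equation}

\begin{definition}
An \emph{$\gs$-lattice} in $\D$ is a finite $\gs$-submodule $M$, flat over $\gs_0$, such that $S[1/p]\otimes M\to\D$ is bijective. We always write $N=M\cap\Fil^h\D$. We call $M$ \emph{divisible} if $\gs\cdot\psi(N)=M$, and \emph{strongly divisible} if moreover $\Delta_i(N)\subset N$ for all $i$.

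An \emph{$S$-lattice} is a submodule of the form $\CM=SM$ for some $\gs$-lattice $M$. It is \emph{strongly divisible} if $S\cdot\psi(\CM\cap\Fil^h\D)=\CM$ and $\nabla_i(\CM)\subset\CM$ for all $i$.

A morphism of lattices is a morphism of Breuil modules which carries the first lattice into the second.
\end{definition}

No condition involving $\varphi$ is imposed on $M$ in the definition of an $S$-lattice. Every finite projective $S$-submodule $\CM$ with $\CM[1/p]=\D$ is an $S$-lattice, since finite projective modules lift uniquely up to isomorphism from $R$ to $\gs$ and to $S$.

For any $\gs$-lattice $M$, the quotient $M/N$ is killed by $E^h$ and has no $p$-torsion. So $N/pN$ injects into $M/pM$, and $N$ is pro-free. Since $\D/\Fil^hS\cdot\D=M[1/p]/E^h$, we have
\begin{equation}\label{eq:Fil}
\Fil^h\D=N[1/p]+\Fil^hS\cdot\D\ \subset\ \widehat N .
\end{equation}
If $M$ is divisible, then $\varphi(M)=\psi(E^hM)\subset M$.

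Put $\nabla^{[\bn]}=\prod_i\prod_{0\le j<n_i}(\nabla_i-j)$. Let $C$ be a pro-free $\delta$-ring over $\gs$ and let $q\in\G(C)^d$. We consider the Taylor series
\[
\tau_q(x)=\sum_\bn\gamma_\bn(q-1)\otimes\nabla^{[\bn]}(x)\in C_S\otimes_S\D,\qquad x\in\D .
\]

\begin{lemma}\label{lem:Taylor}
This series converges $p$-adically. The map $\tau_q$ commutes with $\varphi$, and $\tau_q(ax)=\tau_q(a)\tau_q(x)$ for $a\in S$. On $\gs$ it is the unique continuous $W$-algebra map $\gs\to C$ which sends $T_i$ to $q_iT_i$ and agrees with the structure map modulo $E$.
\end{lemma}

\begin{proof}
For the rings $\gs$ and $S$ all this is standard; the last assertion follows from $\partial^{[\bn]}\gs\subset\bn!\,\gs$ and formal \'etaleness. Choose a finite $S$-submodule $\mathcal L$ with $\mathcal L[1/p]=\D$, and $r\ge1$ such that all $p^{r-1}\nabla_i$ preserve $\mathcal L$. Then
\[
\nabla^{[\bn]}\varphi^r(x)=\varphi^r\Big(\prod_i\prod_{j<n_i}(p^r\nabla_i-j)x\Big)\longrightarrow0 .
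\]
As $\varphi^r(\D)$ generates $\D$, the Leibniz rule gives convergence on all of $\D$, as well as semi-linearity. Compatibility with $\varphi$ follows from $\nabla_i\varphi=p\varphi\nabla_i$ and the formal identity $((1+X)^p)^Y=(1+X)^{pY}$. The rearrangement is allowed because $\gamma_j((1+X)^p-1)$ is an integral combination of the $\gamma_n(X)$ with $j\le n\le pj$.
\end{proof}

Let $\overline R$ be the union of the finite normal $R$-algebras, inside an algebraic closure of $\operatorname{Frac}R$, which are \'etale over $R[1/p]$. Compatible $p$-power roots of the $T_i$ give a map $\gs\to\Ainf=W(\overline R^\flat)$ with $T_i\mapsto[T_i^\flat]$. It makes $\Ainf$ a pro-free $\delta$-ring with $(\Ainf)_S=\Acris=\Acris(\overline R)$. For $g\in G_R$ put $q(g)=(g[T_i^\flat]/[T_i^\flat])_i\in\G(\Ainf)^d$. Define
\[
V(\D)=\Hom_{S,\Fil^h,\varphi}(\D,\Acris[1/p]),\qquad T(M)=\{\alpha\in V(\D):\alpha(M)\subset\Ainf\},
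\]
and, extending $\alpha$ linearly to $\Acris\otimes_S\D$, set
\begin{equation}\label{eq:action}
(g\alpha)(x)=g\big(\alpha(\tau_{q(g^{-1})}x)\big).
\end{equation}

\begin{theorem}\label{precise1}
Let $p$, $e$ and $h$ be arbitrary.
\begin{enumerate}
\item If $M\subset\D$ is a strongly divisible $\gs$-lattice, then \eqref{eq:action} is an action of $G_R$ on $V(\D)$, and $T(M)$ is a stable $\Z_p$-lattice. The functor $T$ is an anti-equivalence from strongly divisible $\gs$-lattices to $\Rep$.
\item Let $\nu>h/(p-1)$ be an integer. A divisible $\gs$-lattice is strongly divisible as soon as $\Delta_i(N)\subset N+E^\nu\widehat N$ for all $i$.
\item If $M$ is strongly divisible, then $SM$ is stable under all $\nabla_i$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{precise2}
Suppose that $h\le p-2$. Then $M\mapsto SM$ is an equivalence from strongly divisible $\gs$-lattices to strongly divisible $S$-lattices, and $T(M)=\Hom_{S,\Fil^h,\varphi}(SM,\Acris)$.
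\end{theorem}

\subsection{Some facts on Kisin descent data}

Let $\gs^{(r)}$ be the $(r+1)$-fold self-product of the Breuil--Kisin log prism $\gs$ in the strict absolute log prismatic site of $R$. We view it as an $\gs$-algebra through the first projection, and we write $A=\gs^{(1)}$. The projections are denoted by $p_1,p_2\colon\gs\to A$ and $p_{12},p_{13},p_{23}\colon A\to\gs^{(2)}$.

A \emph{Kisin descent datum} $(\gm,\varphi,f)$ consists of the following:
\begin{itemize}
\item a finite torsion free $\gs$-module $\gm$ such that $\gm[1/p]$ and $\gm[1/E]$ are projective and $\gm=\gm[1/p]\cap\gm[1/E]$;
\item a semi-linear map $\varphi\colon\gm\to\gm[1/E]$ inducing $(\varphi^*\gm)[1/E]\simeq\gm[1/E]$;
\item a $p_2$-semi-linear map $f\colon\gm\to A\otimes\gm$ which commutes with $\varphi$, restricts to the identity on the diagonal, and satisfies the cocycle condition over $\gs^{(2)}$.
\end{itemize}
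The linearization of $f$ is then bijective, and $\gm$ is reflexive and pro-free. We say that the datum has \emph{height $h$} if $E^h\gm\subset\gs\cdot\varphi(\gm)\subset\gm$. The next theorem collects the results of \cite{DLMS2} that we use; see \S2.2, \S3.2, \S3.3 and Corollary 5.2 there.

\begin{theorem}[\cite{DLMS2}]\label{review}
\begin{enumerate}
\item The ring $\gs^{(r)}$ is $(p,E)$-completely flat over $\gs$. It is the universal bounded prism over $(\gs,E)$ with $rd$ elements $q$ satisfying $q\equiv1\bmod E$ and $\delta(q)=0$. Write $q=(q_i)$ for these elements if $r=1$, and $q',q''$ if $r=2$. Then $p_2(T_i)=q_iT_i$, and $p_{12},p_{23},p_{13}$ send $q$ to $q',q'',q'q''$.
\item Put $\widetilde A=W(\overline R^\flat[1/\pi^\flat])$, where $\pi^\flat=T_1^\flat\cdots T_m^\flat$. The functor $\gm\mapsto(\widetilde A\otimes\gm)^{\varphi=1}$ is an equivalence from Kisin descent data to semi-stable finite free $\Z_p$-representations of $G_R$. A $\Z_p$-basis of this module is an $\widetilde A$-basis of $\widetilde A\otimes\gm$. An element $g\in G_R$ acts semi-linearly on $\widetilde A\otimes\gm$ through the specialization of $f$ at $q=q(g)$.
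\end{enumerate}
\end{theorem}

\begin{lemma}\label{lem:weights}
The functor $\gm\mapsto\Hom_{\gs,\varphi}(\gm,\Ainf)$ is an anti-equivalence from Kisin descent data of height $h$ to $\Rep$.
\end{lemma}

\begin{proof}
The dual of the functor in Theorem \ref{review} (2) is $\gm\mapsto\Hom_{\gs,\varphi}(\gm,\widetilde A)$. We first compare heights and weights. The modules $\gm$ and $\gs\cdot\varphi(\gm)$ are reflexive and agree away from $E$. So the height condition can be tested at the prime $(E)$.

Take a component of $\Spec R/\pi$, say one on which $T_1=0$, and let $k'$ be the perfection of its function field. There is a $\varphi$-equivariant $\gs_0$-algebra map $\gs\to W(k')[\![u]\!]$ which sends $T_2,\dots,T_d$ to their Teichm\"uller lifts. It is a map of log prisms over the injection $R\to\OO_{K'}=W(k')\otimes_W\OO_K$. So it induces an unramified extension of discrete valuation rings at $(E)$, and the height condition can be tested after this base change. The Hodge--Tate weights can also be read off over $K'$. Over $K'$, height $h$ is equivalent to weights in $[0,h]$ by \cite{Ki} and \cite{DL}.

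It remains to show that if $\varphi(\gm)\subset\gm$, then every $\varphi$-equivariant map $\gm\to\widetilde A$ lands in $\Ainf$. Its image is a finite $\gs$-module stable under $\varphi$. So every Witt coordinate of an element of the image is power-bounded in $\overline R^\flat[1/\pi^\flat]$. Since $\overline R$ is a union of noetherian normal domains which are finite over $R$, it contains all power-bounded elements of $\overline R[1/p]$. This property passes to the completion and to the tilt, and the claim follows.
\end{proof}

\section{The proof of the main theorem}

In this section we prove Theorem \ref{precise1}. By Lemma \ref{lem:weights}, the main point is to match strongly divisible $\gs$-lattices with Kisin descent data of height $h$.

\subsection{A basis of the self-products}

Extend $\varphi$ to $\gs_0[1/p][Z]$ by $\varphi(Z)=EZ$. Define polynomials $b_n(Z)$ by
\[
\exp(Z\Log(X))=\sum_{n\ge0}b_n(Z)X^n .
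\]
Then $b_n$ has leading term $Z^n/n!$, and $b_n\equiv Z^n/n!$ modulo $E\gs_0[1/p][Z]$. We also have $b_n(Z'+Z'')=\sum_{i+j=n}b_i(Z')b_j(Z'')$. Substituting $X=\Exp(Y)$ shows that
\begin{equation}\label{eq:an}
Z^n/n!\in a_nb_1+\sum_{j\ge2}\gs_0[1/p]\,b_j\qquad(n\ge1).
\end{equation}

\begin{lemma}\label{lem:B}
Let $B$ be the $\gs_0$-subalgebra generated by the elements $Z_r=\delta^r(Z)$, $r\ge0$. Then $B$ is stable under $\delta$, and the $b_n$ form an $\gs_0$-basis of $B$.
\end{lemma}

\begin{proof}
Give $Z_r$ the weight $p^r$, and let $B_n$ be the span of the monomials of weight at most $n$. The sum and product rules for $\delta$ give $\delta(B_n)\subset B_{pn}$. So $B$ is stable under $\delta$, and
\[
Z_r^p+pZ_{r+1}=\varphi(Z_r)=\delta^r(EZ)\in B_{p^r}.
\]
Therefore $B_n/B_{n-1}$ is generated by the single monomial $\prod_rZ_r^{n_r}$, where the $n_r$ are the digits of $n$ in base $p$. By induction, $Z_r$ has leading term $\pm p^{-(p^r-1)/(p-1)}Z^{p^r}$. So the leading term of this monomial is $Z^n/n!$ up to a unit, and these monomials form a basis of $B$.

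The series $G(X)=\exp(Z\Log X)=\exp(\sum_r\varphi^r(Z)X^{p^r}/p^r)$ satisfies
\[
G^\varphi(X^p)/G(X)^p=\exp(-pZX)\in1+pXB[\![X]\!].
\]
By Dwork's lemma all $b_n$ lie in $B$. Comparing leading terms, we see that they form a basis.
\end{proof}

The next lemma turns the multiplicative coordinates $q$ into additive ones. The map $q\mapsto z$ is a form of the prismatic logarithm of \cite{BL}.

\begin{lemma}\label{lem:log}
Let $C$ be a pro-free $\delta$-ring. The relation $\log q=\lambda z$ in $\widehat C$ defines a functorial bijection between $\G(C)$ and $\{z\in C:\varphi(z)=Ez\}$. Explicitly, $z=\lim_n(q^{p^n}-1)/E_{n+1}$.
\end{lemma}

\begin{proof}
Each of $q$ and $z$ determines the other in $\widehat C$. So we only have to construct them in $C$.

Let $q\in\G(C)$ and $z_n=(q^{p^n}-1)/E_{n+1}$. Then $z_0\in C$. If $z_n\in C$, then $\varphi(E_{n+1})\varphi(z_n)=q^{p^{n+1}}-1\in EC$. Modulo $E$, the element $\varphi(E_{n+1})$ is $p^{n+1}$ times a unit, and $C/E$ has no $p$-torsion. Hence $z_{n+1}=\varphi(z_n)/E$ lies in $C$. In each ring $C[1/p]/E^j$ we have the $p$-adic limit
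\[
z_n=\frac{q^{p^n}-1}{p^nE}\cdot\frac{p^n}{\varphi(E_n)}\longrightarrow\frac{\log q}{E\kappa}.
\]
As $C/E^j$ is $p$-complete and $p$-torsion free, the $z_n$ converge to some $z\in C=\varprojlim C/E^j$. It satisfies $\lambda z=\log q$ and $\varphi(z)=Ez$.

Conversely, suppose that $\varphi(z)=Ez$. Then $z^p\in(p,u)C$, so $q=\sum_n\gamma_n(E)\kappa^nz^n$ converges to a unit of $C_S$. From $\varphi(\lambda z)=p\lambda z$ we get $\varphi(q)=q^p$. Embed $C_S$ in $C'=\varprojlim_jC[1/p]/u^j$. We claim that $q\in C+u^jC'$ for all $j\ge1$. This holds for $j=1$, because constant terms of elements of $S_0$ lie in $W$. Suppose that $q=c+\epsilon$ with $c\in C$ and $\epsilon\in u^jC'$. Then $c$ is a unit, and $\varphi(q)=q^p$ gives
\[
\varphi(c)\equiv c^p+pc^{p-1}\epsilon\pmod{u^{j+1}}.
\]
So $\epsilon\equiv c^{1-p}\delta(c)$, which proves the claim. By \eqref{eq:coord} we have $q\in C$, and clearly $q$ maps to $1$ in $C/E$.
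\end{proof}

Let $z=(z_i)$ in $A$, and $z',z''$ in $\gs^{(2)}$, be the elements which correspond to $q$, $q'$ and $q''$. Put $b_\bn(z)=\prod_ib_{n_i}(z_i)$.

\begin{prop}\label{prop:basis}
\begin{enumerate}
\item The ring $A$ is the $(p,u)$-adic completion of the free $\gs$-module on the $b_\bn=b_\bn(z)$. Likewise the $b_\bn(z')b_\bj(z'')$ form a topological $\gs$-basis of $\gs^{(2)}$.
\item The elements $p_{12}(b_\bn)p_{23}(b_\bj)$ also form a topological $\gs$-basis of $\gs^{(2)}$. Write
\[
p_{13}(b_\bk)=\sum_{\bn,\bj}c^\bk_{\bn,\bj}\,p_{12}(b_\bn)p_{23}(b_\bj),\qquad c^\bk_{\bn,\bj}\in\gs .
\]
Modulo $(p,u)$, the coefficient $c^\bk_{\bn,\bj}$ is $1$ if $\bk=\bn+\bj$ and $0$ otherwise.
\end{enumerate}
\end{prop}

\begin{proof}
(1) By Lemmas \ref{lem:B} and \ref{lem:log}, the completion of $\gs\otimes_{\gs_0}B^{\otimes rd}$ represents $C\mapsto\G(C)^{rd}$ on pro-free $\delta$-rings over $\gs$. By Theorem \ref{review} (1), so does $\gs^{(r)}$.

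(2) We have $p_{12}(z)=z'$ and $p_{13}(z)=z'+z''$. By the addition formula for the $b_n$, it suffices to prove that $p_{23}(b_\bj)\equiv b_\bj(z'')$ modulo $(p,u)=(E,u)$. Since $p_2(u)-u\in uEA$, the unit $w=p_{12}(p_2(E)/E)$ is congruent to $1$ modulo $u$. Modulo $E$ we have $(q_i-1)/E=\bar\kappa z_i$ and $(q_i''-1)/E=\bar\kappa z_i''$, where $\bar\kappa\in\OO_K^\times$ is the image of $\kappa$. The map $p_{23}$ is $R$-linear modulo $E$, so $p_{23}(z_i)\equiv w^{-1}z_i''$. In the $p$-torsion free ring $\gs^{(2)}/E$ we obtain
\[
p_{23}(b_\bj)=\gamma_\bj(w^{-1}z'')=w^{-|\bj|}b_\bj(z''),
\]
and the congruence follows.
\end{proof}

Let $M$ be a finite $\gs$-module which is flat over $\gs_0$. By the proposition, $A\otimes M$ is the completed direct sum of the $b_\bn\otimes M$. In particular it is pro-free.

We shall also expand in powers of $z$. For fixed $j$, the coefficient of $Z^j$ in $b_n$ is the coefficient of $X^n$ in $\Log(X)^j/j!$. It lies in $(p^jj!)^{-1}S_0$ for all $n$. So the inclusion of polynomials extends by continuity to a ring map
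\[
\ex\colon A\longrightarrow S[1/p][\![z]\!],
\]
which commutes with $\varphi$. Completing along $E$, we get $\ex\colon\widehat{A\otimes M}\to\widehat M[\![z]\!]$. This map is injective. Indeed it is injective modulo $E$, where $b_\bn=\gamma_\bn(z)$; the source is $E$-adically separated; and the target has no $E$-torsion. The same holds for $\gs^{(2)}$.

Put $s=\lambda z$, $s'=\lambda z'$ and $s''=\lambda z''$. Then $\ex(q_i)=\exp(s_i)$. By Lemma \ref{lem:Taylor}, $\ex\circ p_2=\exp(\sum s_i\partial_i)$, which stands for $a\mapsto\sum\gamma_\bn(s)\partial^\bn a$. Under $\ex$, the maps $p_{12}$, $p_{13}$ and $p_{23}$ send $\sum c_\bn s^\bn$ to
\[
\sum c_\bn s'^{\,\bn},\qquad\sum c_\bn(s'+s'')^\bn,\qquad\sum\exp\Big(\sum s_i'\partial_i\Big)(c_\bn)\,s''^{\,\bn}.
\]
To see this, note that these formulas define ring maps $\Lambda[\![z]\!]\to\Lambda[\![z',z'']\!]$ which are $p$-adically continuous modulo each power of $(E,z',z'')$. They give the right answer on $\gs$ and on the $q_i$. So they do on the $z_i$, by the limit formula in Lemma \ref{lem:log}, and then on $A$ by continuity.

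Now let $f\colon M\to A[1/p]\otimes M$ be $p_2$-semi-linear. Then $\ex\circ f$ extends semi-linearly to $\widehat M[1/E]$, and we may write it as $\sum_\bn\gamma_\bn(s)F_\bn$ with operators $F_\bn$ on $\widehat M[1/E]$. By the above formulas, $f$ is a cocycle which is the identity on the diagonal if and only if $F_0=1$ and $F_\bn F_\bj=F_{\bn+\bj}$. We have proved:

\begin{lemma}\label{lem:cocycle}
The map $f$ is the identity on the diagonal and satisfies the cocycle condition if and only if $\ex\circ f=\sum_\bn\gamma_\bn(\lambda z)\nabla^\bn$ for commuting operators $\nabla_i$ on $\widehat M[1/E]$ which satisfy the Leibniz rule for $\partial_i$. These operators determine $f$.\qed
\end{lemma}

\subsection{Removing denominators}

We consider the following situation. Let $M\subset\D$ be a divisible $\gs$-lattice. Let $C$ be a pro-free $\delta$-ring, and $j\colon\gs\to C$ a $\varphi$-equivariant ring map with $j(E)\in EC^\times$. Let $Q\subset P$ be $C$-modules which are pro-free over $\gs_0$, with $E^hP\subset Q$. Let $\varphi$ be a semi-linear endomorphism of $P$ with $\varphi(Q)\subset\varphi(E)^hP$.

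\begin{lemma}\label{lem:key}
Let $f\colon M\to P_{[0]}$ be a $j$-semi-linear map which commutes with $\varphi$. Suppose that $f(N)$ maps to zero in $(P/Q)[1/p]$.
\begin{enumerate}
\item We have $f(M)\subset P[1/p]$ and $f(N)\subset Q[1/p]$.
\item If $h\le p-2$ and $f(M)\subset P_S$, then $f(M)\subset P$ and $f(N)\subset Q$.
\item If $f(N)\subset Q+E^\nu Q[1/p]$ for an integer $\nu>h/(p-1)$, then $f(M)\subset P$ and $f(N)\subset Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $f(N)\subset Q[1/p]+E^hP_{[0]}\subset Q_{[0]}$. Write also $\psi=\varphi(E)^{-h}\varphi\colon Q\to P$. On $N$, the maps $f\psi$ and $\psi f$ differ by a unit of $C$.

Since $M$ is finitely generated, $f(M)$ is bounded in $P_{[0]}$, say by $c_0$. Suppose that $f(M)$ lies in $P_{[n]}$ and is bounded there by $c_n$. Let $x\in N$. Then $E^hf(x)$ lies in $Q_{[n]}$ and has norm at most $c_n$. Its coordinates are divisible by $E^h$ in $\OO_0$, hence in $\OO_n$. So $f(x)$ lies in $Q_{[n]}$ and has norm at most $c_{n+1}:=|E|_n^{-h}c_n$. As $\psi(N)$ generates $M$, it follows that $f(M)$ lies in $P_{[n+1]}$ and is bounded by $c_{n+1}$. For every $n$ we have
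\[
c_n\le c_0\prod_{r\ge0}|E|_r^{-h}=c_0\,p^{hp/(p-1)^2}.
\]
Since $\rho_n\to1$, this number bounds all power series coefficients of all coordinates of $f(M)$ in $P_{[0]}$, and of $f(N)$ in $Q_{[0]}$. Now (1) follows from \eqref{eq:coord}.

In (2) we can take $c_0=1$, and $hp<(p-1)^2$. So the coefficients are elements of $W[1/p]$ of absolute value less than $p$. They therefore lie in $W$.

For (3), let $r\ge0$ be minimal such that $g=p^rf$ maps $N$ into $Q$. Then $g(M)\subset P$. Suppose that $r\ge1$. As $Q/E^\nu Q$ has no $p$-torsion, we have $g(N)\subset pQ+E^\nu Q$. If $g(N)\subset pQ+E^aQ$ for some $a\ge\nu$, then $g(M)\subset pP+E^{pa}P$. Hence $E^hg(N)\subset pQ+E^{pa}Q$. As $Q/pQ$ has no $E$-torsion, we get $g(N)\subset pQ+E^{pa-h}Q$, and $pa-h>a$. Repeating this gives $g(N)\subset pQ$, which contradicts the minimality of $r$.
\end{proof}

\subsection{From descent data to lattices}\label{ss:DDtoM}

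For the universal element $q\in\G(A)^d$ we write $\tau=\tau_q$. Let $M$ be an $\gs$-lattice in a Breuil module. In $\widehat{A\otimes M}$, the identity $(1+X)^Y=\exp(Y\log(1+X))$ gives
\begin{equation}\label{eq:tau}
\tau(x)=\sum_\bn\gamma_\bn(z)\otimes\lambda^{|\bn|}\nabla^\bn(x)\qquad(x\in M),
\end{equation}
and this sum converges $E$-adically. Combining it with \eqref{eq:an}, we find the meaning of the operators \eqref{eq:Delta}:
\begin{equation}\label{eq:meaning}
\text{$\Delta_i(x)$ is the coefficient of $b_{\be_i}$ in $\tau(x)$.}
\end{equation}

Let $(\gm,\varphi,f)$ be a Kisin descent datum of height $h$. Put $M=\gs\cdot\varphi(\gm)\simeq\varphi^*\gm$ and $N=E^h\gm\subset M$. Let $\D=S[1/p]\otimes M$ with the induced Frobenius, and define $\Fil^h\D$ by \eqref{eq:Fil}. The map $f$ sends $M$ into $A\otimes M$ and $N$ into $A\otimes N$. Let $\nabla_i$ be the operators given by Lemma \ref{lem:cocycle}.

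\begin{prop}\label{prop:DDtoM}
The $\nabla_i$ preserve $S\otimes M$ and make $\D$ a Breuil module. The submodule $M$ is a strongly divisible $\gs$-lattice with $M\cap\Fil^h\D=N$, and $f=\tau$ on $M$.
\end{prop}

\begin{proof}
For $y\in M$, the element $\lambda\nabla_i(y)$ is the coefficient of $z_i$ in $\ex f(y)$. Let $x\in\gm$ and write $f(x)=\sum b_\bn\otimes x_\bn$. Then $f(\varphi x)=\sum\varphi(b_\bn)\otimes\varphi(x_\bn)$. The coefficient of $z_i$ in $\varphi(b_\bn)$ vanishes unless $\bn=p^r\be_i$, and in that case it is $E_{r+1}/p^r=\lambda/\varphi^r(\kappa)$. Hence
\[
\nabla_i(\varphi x)=\sum_{r\ge0}\varphi^r(\kappa)^{-1}\varphi(x_{p^r\be_i})\in S\otimes M .
\]
So $\nabla_i$ preserves $S\otimes M$ and $\D$.

The map $\ex\circ f\colon M\to\D[\![z]\!]$ commutes with $\varphi$. Comparing the coefficients of $z_i$ gives $\lambda\nabla_i\varphi(y)=E\varphi(\lambda\nabla_iy)=p\lambda\varphi\nabla_i(y)$. From $f(N)\subset A\otimes N$ we get $\lambda\nabla_i(N)\subset S[1/p]\cdot N$. By the Leibniz rule, $\nabla_i\varphi=p\varphi\nabla_i$ holds on $\D$, and $E\nabla_i$ preserves $\Fil^h\D$.

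The composite $N/p\to M/p\to\gm/p$ is injective, so $M/N$ has no $p$-torsion. Thus $M\cap\Fil^h\D=N$. Also $\psi(N)=\varphi(\gm)$ generates $M$. Since $\varphi$ is flat, $M$ is pro-free and $M[1/p]$ is projective. So $\D$ is a Breuil module and $M$ is a divisible $\gs$-lattice. By \eqref{eq:tau} and the injectivity of $\ex$ we have $f=\tau$. Finally \eqref{eq:meaning} gives $\Delta_i(N)\subset N$.
\end{proof}

\subsection{From lattices to descent data}\label{ss:MtoDD}

Now let $M$ be a divisible $\gs$-lattice in a Breuil module $\D$ of rank $n$. Put $\gm=E^{-h}N\subset M[1/E]$, with $\varphi(E^{-h}x)=\psi(x)$. This extends the Frobenius of $M\subset\gm$. The linearization $\varphi^*\gm\to M$ is a surjection between torsion free modules of rank $n$, so it is bijective. Since $\gm$ is pro-free, we have $\gm=\gm[1/p]\cap\gm[1/E]$.

\begin{lemma}\label{lem:locfree}
The modules $\gm[1/p]$ and $\gm[1/E]$ are projective.
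\end{lemma}

\begin{proof}
Let $J$ be the $n$-th Fitting ideal of $\gm$. We must show that $V(J)\subset V(p,u)$. The module $(\gm/p)[1/u]$ is isomorphic to its Frobenius pullback. So the image $\bar J$ of $J$ in $(\gs/p)[1/u]$ satisfies $\bar J\subset\bar J^p$, and it is locally either zero or the unit ideal. It is the unit ideal at the generic points, because $\gm$ is free in codimension one. Hence $u^a\in J+p\gs$ for some $a$.

It remains to show that every prime containing $J$ contains $p$. Suppose that this fails for some prime. Dominate a localization of the quotient at a maximal ideal by a discrete valuation ring. We obtain a complete algebraically closed valued field $F$ of characteristic $0$ and a map $x\colon\gs\to\OO_F$ with $x(J)=0$, $|x(p)|<1$ and $|x(u)|<1$. Call such a map \emph{bad}. Every bad map satisfies $|x(u)|^a\le|x(p)|$.

As $\varphi$ is finite and injective, we can write $x=x'\circ\varphi$ with $x'\colon\gs\to\OO_F$. The fiber of $M=\varphi^*\gm$ at $x'$ has dimension greater than $n$. So $x'$ does not extend to $S$, because $\D$ is projective of rank $n$. But $x'$ would extend to $S$ if $x'(E)$ were $0$ or $p$. Therefore $x'(E)\ne0$ and $x'(u)\ne0$. Since $M[1/E]=\gm[1/E]$, the map $x'$ is again bad, and $|x'(u)|=|x(u)|^{1/p}>0$. Iterating, we find bad maps for which $|x(u)|$ tends to $1$. This is a contradiction.
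\end{proof}

\begin{prop}\label{prop:MtoDD}
Suppose that $\Delta_i(N)\subset N+E^\nu\widehat N$ for all $i$, where $\nu>h/(p-1)$. Then $\tau(M)\subset A\otimes M$ and $\tau(N)\subset A\otimes N$. The map $\tau$ extends to a map $f$ on $\gm$ such that $(\gm,\varphi,f)$ is a Kisin descent datum of height $h$.
\end{prop}

\begin{proof}
We apply Lemma \ref{lem:key} to $\tau$, with $C=A$, $j=p_2$, $P=A\otimes M$ and $Q=A\otimes N$. By Lemma \ref{lem:Taylor}, $\tau\colon M\to P_S[1/p]$ is $p_2$-semi-linear and commutes with $\varphi$. By \eqref{eq:tau} and \eqref{eq:Griffiths}, the image of $\tau(N)$ in $(P/Q)[1/p]$ is zero. So $\tau(M)\subset P[1/p]$, and $\tau(N)\subset p^{-r}Q$ for some $r$. Write
\[
\tau(x)=\sum_\bn b_\bn\otimes\Delta_\bn(x),\qquad x\in N[1/p].
\]
Then $\Delta_\bn(N)\subset p^{-r}N$, and $\Delta_\bn(x)\to0$ for each $x$. We have $\Delta_0=1$, and $\Delta_{\be_i}=\Delta_i$ by \eqref{eq:meaning}. By Lemma \ref{lem:cocycle} and \eqref{eq:tau}, the map $\tau$ is a cocycle. This means that
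\[
\sum_\bk p_{13}(b_\bk)\otimes\Delta_\bk(x)=\sum_{\bn,\bj}p_{12}(b_\bn)p_{23}(b_\bj)\otimes\Delta_\bn\Delta_\bj(x).
\]
Proposition \ref{prop:basis} (2) allows us to compare coefficients, and we get
\begin{equation}\label{eq:compose}
\Delta_\bn\Delta_\bj(x)=\sum_\bk c^\bk_{\bn,\bj}\,\Delta_\bk(x).
\end{equation}

Since $p_2(E)\in EA$, every $\Delta_\bn$ preserves $E^\nu N[1/p]$. So it acts on $\overline N[1/p]$, where $\overline N=N/E^\nu N$. By hypothesis the $\Delta_i$ preserve $\overline N$. Let $L$ be the $\gs$-module generated by all the $\Delta_\bn(\overline N)$. It lies in $p^{-r}\overline N$, so it is finite, and its submodules are closed. By \eqref{eq:compose} and Proposition \ref{prop:basis} (2),
\[
\Delta_{\bn+\be_i}(\overline N)\subset\Delta_\bn\Delta_i(\overline N)+(p,u)L\subset\Delta_\bn(\overline N)+(p,u)L .
\]
Induction on $|\bn|$ gives $L=\overline N+(p,u)L$. So $L=\overline N$ by Nakayama's lemma. This says that $\tau(N)\subset Q+E^\nu Q[1/p]$. By Lemma \ref{lem:key} (3) we conclude that $\tau(N)\subset Q$ and $\tau(M)\subset P$.

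For $x\in N$ put $f(E^{-h}x)=p_2(E)^{-h}\tau(x)\in A\otimes\gm$. Like $\tau$, this map commutes with $\varphi$, is the identity on the diagonal and is a cocycle. Together with Lemma \ref{lem:locfree}, this shows that $(\gm,\varphi,f)$ is a Kisin descent datum. It has height $h$ because $N\subset M\subset\gm$.
\end{proof}

\subsection{The proof of Theorem \ref{precise1}}

Part (2) follows from Proposition \ref{prop:MtoDD} and \eqref{eq:meaning}.

The constructions of \S\ref{ss:DDtoM} and \S\ref{ss:MtoDD} are functorial. They are inverse to each other: $\gm$ and $(M,N)$ determine each other together with their Frobenius maps, $N$ determines $\Fil^h\D$ by \eqref{eq:Fil}, and $f$ and $\nabla$ determine each other by Lemma \ref{lem:cocycle}. So strongly divisible $\gs$-lattices are equivalent to Kisin descent data of height $h$. Part (3) is now contained in Proposition \ref{prop:DDtoM}.

It remains to identify the Galois representation. An element $\alpha\in T(M)$ maps $N$ into $\Ainf\cap\Fil^h\Acris[1/p]=E^h\Ainf$. So it extends uniquely to a $\varphi$-equivariant map $\gm\to\Ainf$. Conversely, such a map restricts to $M$ and gives an element of $T(M)$. Thus $T(M)=\Hom_{\gs,\varphi}(\gm,\Ainf)$. Lemma \ref{lem:key} (1), with $C=P=\Ainf$ and $Q=E^h\Ainf$, shows that $V(\D)=T(M)[1/p]$. The specialization of $f=\tau$ at $q(g)$ is $\tau_{q(g)}$. So the action dual to the one in Theorem \ref{review} (2) is \eqref{eq:action}. Part (1) now follows from Lemma \ref{lem:weights}.\qed

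\section{Application to strongly divisible $S$-lattices}

\subsection{Descent from $S$ to $\gs$}

In this subsection we assume that $h\le p-2$. For free modules the next result is usually proved by improving a basis step by step \cite{CL}. We have no bases, so we improve the lattice itself.

\begin{prop}\label{prop:descent}
Let $\CM\subset\D$ be an $S$-lattice and put $\Fil^h\CM=\CM\cap\Fil^h\D$. Then $S\cdot\psi(\Fil^h\CM)=\CM$ if and only if $\CM=SM$ for a divisible $\gs$-lattice $M$.
\end{prop}

\begin{proof}
Call an $\gs$-lattice $M$ with $SM=\CM$ a \emph{form} of $\CM$. For any form we have $\CM=M_S$ and
\begin{equation}\label{eq:split}
\CM=M+\Fil^pS\cdot\CM,\qquad\Fil^h\CM=N+\Fil^pS\cdot\CM .
\end{equation}
Either condition of the proposition implies $\varphi(\CM)\subset\CM$. Since $h\le p-2$, it then implies
\begin{equation}\label{eq:small}
\psi(\Fil^pS\cdot\CM)\subset p\CM .
\end{equation}
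These two formulas prove the ``if'' part. For the converse we proceed in three steps.

\emph{Step 1. If $M$ is a form, then so is $M^+=\gs\cdot\psi(N)$.} The module $\varphi^*N$ is finite and pro-free. By \eqref{eq:split}, \eqref{eq:small} and Nakayama's lemma, the linearization $S\otimes\varphi^*N\to\CM$ of $\psi$ is surjective. Its source has no $p$-torsion. Since $\varphi(E)$ is a unit in $S[1/p]$, the source becomes $\varphi^*\D$ after inverting $p$. This is projective of the same rank as $\D$. So the linearization is bijective, and $M^+\simeq\varphi^*N$ is a form.

\emph{Step 2. If two forms satisfy $M_1\subset M_2+p^n\CM$, then $M_1^+\subset M_2^++p^{n+1}\CM$.} Let $x\in N_1$. By \eqref{eq:split} we can write $x=y+p^nt$ with $y\in M_2$ and $t\in\Fil^pS\cdot\CM$. Then $y\in N_2$, and $\psi(x)\in\psi(y)+p^{n+1}\CM$ by \eqref{eq:small}.

\emph{Step 3. Passage to the limit.} Choose any form $M_0$ and put $M_{n+1}=M_n^+$. By Step 2 and induction, $M_n$ and $M_{n+1}$ have the same image $L_n$ in $\CM/p^n\CM$. The ideals $\ga_n=\gs_0\cap p^nS_0$ define the $(p,u)$-adic topology of $\gs_0$. Looking at coordinates, we see that the image of any form $M'$ in $\CM/p^n\CM$ is $M'/\ga_nM'$. So $L_n$ is free over $\gs_0/\ga_n$, and $L_{n+1}/\ga_nL_{n+1}=L_n$.

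It follows that $M=\varprojlim L_n\subset\CM$ is a finite $\gs$-module with $M/\ga_nM=L_n$, and that it is pro-free. For every $n$ we have $S/p^n\otimes M=S/p^n\otimes L_n=\CM/p^n\CM$. Hence $M_S=\CM$, and $M$ is a form. By Step 2, $M^+$ has image $L_{n+1}$ in $\CM/p^{n+1}\CM$ for every $n$. A form is the inverse limit of its images, so $M^+=M$.
\end{proof}

\subsection{The proof of Theorem \ref{precise2}}

If $M$ is a strongly divisible $\gs$-lattice, then $SM$ is a strongly divisible $S$-lattice, by Proposition \ref{prop:descent} and Theorem \ref{precise1} (3).

Conversely, let $\CM$ be a strongly divisible $S$-lattice. By Proposition \ref{prop:descent}, $\CM=SM$ with $M$ divisible. Let $x\in N$. Since $a_n\in E\Lambda$ for $n\ge2$, formula \eqref{eq:Griffiths} gives $\Delta_i(x)\equiv\lambda\nabla_i(x)$ modulo $E\widehat N$. As $\CM$ is stable under $\nabla_i$, we have
\[
\lambda\nabla_i(x)\in\Fil^h\CM=N+\Fil^pS\cdot\CM\subset N+E^p\widehat M\subset N+E\widehat N .
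\]
So $M$ is strongly divisible, by Theorem \ref{precise1} (2) with $\nu=1$.

Let $M'\subset\D'$ be a second strongly divisible $\gs$-lattice. Apply Lemma \ref{lem:key} (2) with $C=\gs$, $P=M'$ and $Q=N'$. It shows that a morphism $\D\to\D'$ which carries $SM$ into $SM'$ carries $M$ into $M'$. Hence $M\mapsto SM$ is an equivalence. The same lemma, with $C=P=\Ainf$ and $Q=E^h\Ainf$, shows that an element of $V(\D)$ which maps $SM$ into $\Acris$ lies in $T(M)$. This proves Theorem \ref{precise2}, and with it Theorem \ref{main2}.\qed

\begin{remark}
If $SM$ is projective over $S$, then $M/EM=R\otimes_SSM$ is projective over $R$. So $M$ is projective, and so is $\gm$ by faithful flatness of $\varphi$. The converse is clear. Thus the projective strongly divisible $S$-lattices correspond exactly to the local systems whose prismatic $F$-crystal is a vector bundle. For $eh<p-1$ these are all of them \cite[Proposition 3.5]{DW}. For large $e$ there are others, already for smooth $R$ and $h=1$, by the example which \cite{DLMS1} derives from \cite{VZ}. So Theorem \ref{main2} would be false if we allowed only projective lattices.
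\end{remark}

\subsection{An example in weight $p$}

We end by showing that the higher terms of $\Delta_i$ are needed in Theorem \ref{main1}.

\begin{example}\label{ex}
Let $h=p$. Let $\D$ be free on $v_0,\dots,v_p$, put $v_{-1}=0$, and set
\[
\varphi(v_j)=p^jv_j,\qquad\nabla_1(v_j)=v_{j-1},\qquad\nabla_i(v_j)=0\quad(i>1),
\]
with $\Fil^p\D=\bigoplus_j\Fil^{p-j}S[1/p]\cdot v_j$. This is a Breuil module. Take $M=\bigoplus_j\gs\,\kappa^{-j}v_j$. Then $N$ has the basis $E^{p-j}\kappa^{-j}v_j$. Since $\varphi(E)\varphi(\kappa)=p\kappa$, the map $\psi$ sends this basis to the basis $\kappa^{-j}v_j$ of $M$. So $M$ is divisible.

The module $SM=\bigoplus_jSv_j$ is stable under the connection. We also have $\lambda\nabla_i(N)\subset SN$, and hence $\Delta_i(N)\subset N+E\widehat N$. However, the coefficient of $v_0$ in $\Delta_1(\kappa^{-p}v_p)$ is congruent to $a_pE^p=-E^{p+1}/p$ modulo $E^{p+2}\Lambda$. It does not lie in $\gs$. So $M$ is not strongly divisible, and the pair $(\D,M)$ does not come from a $\Z_p$-local system. For odd $p$ and $h=p$, the value $\nu=2$ in Theorem \ref{precise1} (2) therefore cannot be lowered.
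\end{example}

\end{document}
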